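\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\begin{document}

\begin{center}
{\sc\Large The Possible Invariances of a\\[4pt] Consistent Regression Estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Consider a class of transformations of $\R^d$, $d\ge2$, that contains the translations, rotations and dilations. We determine when a regression estimate can be both consistent and invariant under this class. If the class lies in the projective group or in the M\"obius group, a $k$-nearest neighbor estimate with a data-dependent metric is invariant and universally consistent. In all other cases, every invariant estimate ignores the regressors, whatever the sample size. No smoothness is assumed: the estimates are measurable, and the transformations are measurable maps that send densities to densities. Dilations are not needed when $d\ge3$. The result comes from a rigidity theorem that holds for arbitrary statistics.
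\medskip

\noindent\emph{Index Terms} --- Regression function estimation, Invariance, Universal consistency, Nearest neighbor methods, Projective and M\"obius groups, Rigidity.
\medskip

\noindent\emph{2020 Mathematics Subject Classification}: 62G08, 62G20, 37A40, 22F50.
\end{abstract}

\section{Introduction}

The coordinates in which data are recorded are largely a matter of convention. One laboratory reports two measurements, another their sum and difference, and a third their logarithms. A prediction that is invariant under such changes does not depend on the convention, so one would like as much invariance as possible. On the other hand, every invariance discards information. This paper locates the point at which too much has been discarded.

Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ be independent pairs with a common distribution on $\R^d\times\R$, and let $\mathcal D_n=((X_1,Y_1),\ldots,(X_n,Y_n))$. An estimate of the regression function $r(x)=\E[Y|X=x]$ is a sequence of Borel functions $r_n(x)=r_n(x;\mathcal D_n)$. It is universally consistent if, for each $p\ge1$, $\E|r_n(X)-r(X)|^p\to0$ whenever $\E|Y|^p<\infty$. It is invariant under a transformation $T$ of $\R^d$ if
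\begin{equation}\label{inv}
r_n\big(Tx;(Tx_1,y_1),\ldots,(Tx_n,y_n)\big)=r_n\big(x;(x_1,y_1),\ldots,(x_n,y_n)\big).
\end{equation}

The $k$-nearest neighbor ($k$-NN) estimate is invariant under translations, rotations and dilations, and it is universally consistent (Stone \cite{Stone}). Two other kinds of invariance have been obtained by letting the metric depend on the data. Coordinatewise ranks give invariance under monotone transformations of each coordinate (Olshen \cite{Olshen}, Devroye \cite{Devroye}). Affine invariance results from counting the data hyperplanes that separate two points, as suggested by Devroye, Gy\"orfi, and Lugosi \cite[Section 11.6]{DGL}. Biau, Devroye, Dujmovi\'c, and Krzy\.zak \cite{BDDK} proved that this last estimate is consistent when $X$ has a density, $Y$ is bounded and $r$ is almost surely continuous. Paindaveine and Van Bever \cite{PVB} reached affine invariance through data depth.

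The authors of \cite{BDDK} proposed to go on and find consistent estimates that are invariant under large classes of nonlinear transformations. We settle this problem for all classes that contain the translations, rotations and dilations. In dimension $d\ge2$ there are exactly two maximal classes compatible with consistency: the projective group and the M\"obius group. An estimate whose invariances do not fit in one of them cannot use the regressors at all. In particular, affine invariance can be enlarged to projective invariance and no further, and it cannot be combined with invariance under even one map such as $(x^1,x^2,\ldots,x^d)\mapsto(\exp x^1,x^2,\ldots,x^d)$. The results are stated in Section 2 and proved in Section 3, using four lemmas that are established in Section 4.

The two groups have a long history. They are the transformations that preserve lines and circles, respectively (see Artstein-Avidan and Slomka \cite{AS} and Carath\'eodory \cite{Cara}). They also appear in the classification of smooth actions of Lie groups, which goes back to Lie (see Kobayashi and Nagano \cite{KN}). Closer to our question are the results which say that a larger group is multiply transitive. Whittaker \cite{Whittaker} showed that a group of homeomorphisms properly containing the affine group is $3$-transitive, and that it is $n$-transitive for all $n$ if some nontrivial element fixes an open set pointwise. Lakatos and Tal \cite{LT} proved $4$-transitivity for groups of diffeomorphisms properly extending the M\"obius group of the $2$-sphere. For permutation groups, $n$-transitivity for all $n$ was obtained by Bogomolov and Rovinsky \cite{BR} above the collineation group of an infinite projective space, and by Kaplan and Simon \cite{KS} above the affine and projective groups over $\mathbb Q$.

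These transitivity results concern bijections defined at every point, and they start from the whole affine, projective or M\"obius group. They do not control identities that hold almost surely. (The permutations that move finitely many points are $n$-transitive for all $n$, yet each is almost everywhere the identity.) Here we start from a smaller group, the preserved quantity is an unknown measurable function, and it is preserved only almost everywhere, by a map that need not be continuous or invertible. The main work is to extract derivatives from these hypotheses.

\section{Invariant estimates and main results}

Throughout, $d\ge2$, and ``null'' and ``almost everywhere'' (a.e.) refer to Lebesgue measure $\lambda$. A Borel map $T:\R^d\to\R^d$, possibly undefined on a null set, is \emph{admissible} if the preimage of every null set is null. Equivalently, $T(X)$ has a density whenever $X$ has one. Maps that agree a.e.\ are identified. An admissible map $T$ is a \emph{symmetry} of a Borel function $F:(\R^d)^n\to\R$ if
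$$F(Tx_1,\ldots,Tx_n)=F(x_1,\ldots,x_n)\quad\mbox{a.e.}$$

We need four groups of admissible maps.
\begin{itemize}
\item The basic group $\cS$. For $d\ge3$, it consists of the rigid motions $x\mapsto Rx+t$, with $R\in SO(d)$. For $d=2$, it consists of the maps $x\mapsto sRx+t$, with $s>0$.
\item The affine group $\cA$.
\item The projective group $\cP$ of the maps $x\mapsto(Ax+b)/(c\cdot x+e)$, where the matrix $\left(\begin{smallmatrix}A&b\\c^\top&e\end{smallmatrix}\right)$ is invertible.
\item The M\"obius group $\cM$, generated by the isometries, the dilations and the inversion $x\mapsto x/|x|^2$.
\end{itemize}
The identity components of the last two groups are written $\cP^\circ$ and $\cM^\circ$.

\begin{theo}[Rigidity]\label{rigid}
Let $F:(\R^d)^n\to\R$ be a Borel function that is not a.e.\ constant, and let $\Gamma$ be the set of all its symmetries. If $\Gamma\supset\cS$, then
$$\Gamma\subset\cA,\qquad\mbox{or}\qquad\cP^\circ\subset\Gamma\subset\cP,\qquad\mbox{or}\qquad\cM^\circ\subset\Gamma\subset\cM.$$
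\end{theo}

We now construct estimates with the two largest invariances that the theorem allows. The idea is to read the data in a frame made of a few observations. It is borrowed from the transformation-retransformation method (Chakraborty, Chaudhuri, and Oja \cite{CCO}) and from projective shape analysis (Mardia and Patrangenaru \cite{MP}). Some care is needed because, for a general distribution, the data may contain no frame in general position.

Let $G$ be $\cP$ or $\cM$. This group acts on a compact set $M\supset\R^d$. For $\cP$, it is the set of lines through the origin of $\R^{d+1}$, acted on by $GL(d+1)$. For $\cM$, it is the sphere $S^d$, seen as the set of null lines of $\R^{d+1,1}$ and acted on by $O(d+1,1)$. We embed $M$ in a Euclidean space of matrices by identifying a line with the orthogonal projection onto it, and write $\rho$ for the resulting distance. For $a\in M^j$, choose $g_a\in G$ so that the tuple $g_aa$ depends only on the $G$-orbit of $a$. By semialgebraic choice \cite[Chapter 6, Section 1]{vdD}, the map $a\mapsto g_a$ can be taken semialgebraic, hence Borel.

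Let $H_j$ be the subgroup of $G$ that fixes each of $X_1,\ldots,X_j$. Put $s_n=\lfloor\sqrt n\rfloor$, let $j_n$ be the least $j\ge1$ with $H_j=H_{s_n}$, and set
$$g_n=g_{(X_1,\ldots,X_{j_n})},\qquad\rho_n(x,x')=\rho(g_nx,g_nx').$$
If $H_{s_n}$ fixes $x$ and all of $X_1,\ldots,X_n$, we let $r_n(x)$ be the average of the responses of the $k_n$ nearest neighbors of $x$, for the metric $\rho_n$, among $X_{s_n+1},\ldots,X_n$. Tied points share their weights equally, as in \cite{Stone}. Otherwise, we let $r_n(x)=0$.

For example, suppose that $G=\cP$, that $X$ has a density and that $s_n\ge d+2$. Then $H_{s_n}$ is almost surely trivial, and $g_n$ is the projective map that sends $X_1,\ldots,X_{d+2}$ to a fixed frame.

\begin{theo}[Universal consistency]\label{cons}
Let $G$ be $\cP$ or $\cM$. The estimate $r_n$ satisfies (\ref{inv}) for every $T\in G$ and all points at which $T$ is defined. If $k_n\to\infty$ and $k_n/n\to0$, it is universally consistent.
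\end{theo}

For the converse we use a weaker notion of invariance. Call an estimate \emph{$\cG$-invariant} if, for all $T\in\cG$, all $n$ and all $y_1,\ldots,y_n$, identity (\ref{inv}) holds for a.e.\ $(x,x_1,\ldots,x_n)$.

\begin{cor}[Dichotomy]\label{dich}
Let $\cG$ be any class of admissible maps that contains $\cS$.
\begin{itemize}
\item[$(i)$] If $\cG\subset\cP$ or $\cG\subset\cM$, there is a universally consistent $\cG$-invariant $k$-NN estimate.
\item[$(ii)$] Otherwise, let $r_n$ be any $\cG$-invariant estimate. Whenever $X$ has a density and $Y$ takes finitely many values, $r_n(X)$ is almost surely a function of $Y_1,\ldots,Y_n$ alone, and
$$\E|r_n(X)-r(X)|^2\ge\mathrm{Var}\,r(X)\quad\mbox{for every }n.$$
\end{itemize}
\end{cor}

Part $(i)$ is Theorem \ref{cons}. For part $(ii)$, fix $y_1,\ldots,y_n$ and apply Theorem \ref{rigid} to $r_n$ as a function of $n+1$ points. This function is a.e.\ equal to a constant $c_n(y_1,\ldots,y_n)$. Given $Y_1,\ldots,Y_n$, the vector $(X,X_1,\ldots,X_n)$ has a density. So $r_n(X)=c_n(Y_1,\ldots,Y_n)$ almost surely, and this variable is independent of $X$.

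The same argument applies to other problems. In case $(ii)$, an invariant classifier is never better than the best constant guess, and the rejection probability of an invariant two-sample test is the same for all pairs of densities. Asking only for invariance in distribution of a randomized rule does not help, since the theorem applies to the conditional distribution function of its output. In the language of ergodic theory, a group of nonsingular transformations that contains $\cS$ either lies in $\cP$ or $\cM$, or acts ergodically on every Cartesian power of $\R^d$.

Coordinatewise ranks show that Theorem \ref{rigid} fails without rotations, and also for $d=1$. It fails without translations, because the ranks of the norms $|x_i|$ are invariant under rotations and under all increasing changes of the radius. The dilations that we include when $d=2$ are needed only in Lemma \ref{smooth}. We do not know whether they can be dropped.

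\section{Proof of the theorems}

We begin with Theorem \ref{rigid}. The plan is to define a space $L$ of measurable vector fields along which $F$ is constant, to show that every symmetry acts on $L$, and to show that $L$ consists of polynomials. This will force every symmetry to be a rational map.

Replacing $F$ by $\arctan F$, we assume that $F$ is bounded. Translation invariance implies $n\ge2$. For a tuple $u=(u_1,\ldots,u_n)$ of integrable functions on $\R^d$, let
$$\varphi_i^u(x_i)=\int F(x_1,\ldots,x_n)\prod_{j\ne i}u_j(x_j)\,\mathrm dx_j .$$
If $T$ is admissible, write $T_*u_j$ for the density of the image of the signed measure $u_j\,\mathrm d\lambda$ under $T$. By Fubini's theorem, every symmetry $T$ satisfies
\begin{equation}\label{transfer}
\varphi_i^u=\varphi_i^{T_*u}\circ T\quad\mbox{a.e.}
\end{equation}

Lemma \ref{smooth} shows that $\varphi_i^u$ lies in the Sobolev space $W^{1,2}_{\rm loc}$ when the $u_j$ are square integrable with bounded support. It also shows that the $n$-linear forms
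$$\Lambda_{il}(u)=\int u_i\,\partial_l\varphi_i^u\,\mathrm d\lambda,\qquad1\le i\le n,\quad1\le l\le d,$$
are bounded on $L^2(B)\times\cdots\times L^2(B)$ for every ball $B$. For test functions, $\Lambda_{il}(u)$ is the value at $u_1\otimes\cdots\otimes u_n$ of the distributional derivative of $F$ in the $l$-th coordinate of $x_i$.

\paragraph{Infinitesimal symmetries.} Since the forms are bounded on $L^2$, we may multiply the derivatives of $F$ by measurable coefficients. For a Borel vector field $V=(V_1,\ldots,V_d)$ on $\R^d$, set
$$\Lambda_V(u)=\sum_{i=1}^n\int u_i\,V\cdot\nabla\varphi_i^u\,\mathrm d\lambda=\sum_{i,l}\Lambda_{il}(u_1,\ldots,V_lu_i,\ldots,u_n).$$
This is defined when each $u_i$ has bounded support and $(1+|V|)u_i\in L^2$. Let $L$ be the set of fields $V$ for which $\Lambda_V$ vanishes on all such tuples.

Membership in $L$ can be checked piece by piece. Given a countable Borel partition of $\R^d$, it is enough to test tuples in which each $u_i$ is bounded and vanishes outside a single cell, which may depend on $i$. This follows from multilinearity and dominated convergence. Using cells on which two given fields are bounded, we see that $L$ is a vector space.

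A smooth field $V$ belongs to $L$ if and only if
\begin{equation}\label{distr}
\sum_{i=1}^nV(x_i)\cdot\nabla_{x_i}F=0
\end{equation}
in the sense of distributions. So the smooth fields of $L$ form a Lie algebra, which contains the Lie algebra $\mathfrak s$ of $\cS$.

Now let $T\in\Gamma$. By Lemma \ref{diff}, almost all of $\R^d$ splits into countably many pieces, on each of which $T$ agrees with a $C^1$ diffeomorphism. Let $DT$ be, on each piece, the derivative of that diffeomorphism, and put
$$T^*V=(DT)^{-1}(V\circ T).$$

\begin{pro}\label{pull}
If $T\in\Gamma$ and $V\in L$, then $T^*V\in L$.
\end{pro}
{\bf Proof of Proposition \ref{pull}}\quad Refine the pieces so that $V\circ T$ is bounded on each of them. Let each $u_i$ be bounded and vanish outside one piece $C_i$. By the change of variables formula, $v_i=T_*u_i$ and $|V|v_i$ are bounded with bounded support.

Composition with a $C^1$ diffeomorphism preserves $W^{1,2}_{\rm loc}$ and obeys the chain rule. Moreover, two Sobolev functions that agree a.e.\ on a set have the same gradient a.e.\ on that set. Hence (\ref{transfer}) gives
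$$\nabla\varphi_i^u=(DT)^\top(\nabla\varphi_i^v)\circ T\quad\mbox{a.e.\ on }C_i.$$
It follows that
$$\int u_i\,T^*V\cdot\nabla\varphi_i^u\,\mathrm d\lambda=\int u_i\,(V\cdot\nabla\varphi_i^v)\circ T\,\mathrm d\lambda=\int v_i\,V\cdot\nabla\varphi_i^v\,\mathrm d\lambda.$$
Summing over $i$ yields $\Lambda_{T^*V}(u)=\Lambda_V(v)=0$.\hfill$\blacksquare$

\paragraph{A linear relation.} If $F$ were smooth, we could evaluate (\ref{distr}) at a point where $\nabla F\ne0$ and get a linear relation between $n$ values of $V$. The next proposition produces such a relation although $\nabla F$ has no pointwise values.

\begin{pro}\label{relation}
There exist distinct points $a_1,\ldots,a_n\in\R^d$ and vectors $\xi_1,\ldots,\xi_n\in\R^d$, not all zero, such that for all $V\in L$ and $R\in SO(d)$,
\begin{equation}\label{rel}
\sum_{i=1}^n(R\xi_i)\cdot V(t+Ra_i)=0\quad\mbox{for a.e.\ }t\in\R^d.
\end{equation}
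\end{pro}
{\bf Proof of Proposition \ref{relation}}\quad As $d\ge2$, the tuples of distinct points form a connected open set of full measure in $(\R^d)^n$. Since $F$ is not a.e.\ constant, one such tuple $a=(a_1,\ldots,a_n)$ lies in the support of the distribution $\nabla F$.

Recall that $V$ is approximately continuous at $x$ if, for every $\varepsilon>0$, the set $\{|V-V(x)|\le\varepsilon\}$ has Lebesgue density $1$ at $x$. A measurable field has this property at a.e.\ point. Consider the linear space
$$W=\big\{(V(a_1),\ldots,V(a_n)):V\in L\mbox{ is approximately continuous at each }a_j\big\}.$$
We claim that $W\ne(\R^d)^n$. Suppose otherwise. For each $(i,l)$, there is then a field $V^{il}\in L$, approximately continuous at every $a_j$, with components $V^{il}_m(a_j)=\delta_{ij}\delta_{lm}$. The bounded set
$$C_j=\Big\{x:|x-a_j|<1,\ \ |V^{il}_m(x)-\delta_{ij}\delta_{lm}|\le\frac1{2nd}\mbox{ for all }i,l,m\Big\}$$
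has density $1$ at $a_j$. Let $N<\infty$ be the largest of the norms of the forms $\Lambda_{il}$ on $L^2(C_1)\times\cdots\times L^2(C_n)$. On this product, the equation $\Lambda_{V^{il}}=0$ reads
$$\Lambda_{il}(u)=-\sum_{j,m}\Lambda_{jm}\big(u_1,\ldots,(V^{il}_m-\delta_{ij}\delta_{lm})u_j,\ldots,u_n\big).$$
The sum has $nd$ terms. Thus $N\le N/2$, and $N=0$.

We next fill the holes in the sets $C_j$ by a random translation. The forms do not change when all the $u_j$ are translated by the same vector. So they vanish on $\prod_jL^2(C_j-t)$ for every $t$. Let $B_j$ be the ball of radius $\varepsilon$ about $a_j$, and let $t$ be uniform in the ball of radius $\varepsilon$ about the origin. Since $C_j$ has density $1$ at $a_j$, we can take $\varepsilon$ so small that
$$\mathbb P\{x+t\notin C_j\}\le\frac1{4n^2}\quad\mbox{for all $j$ and all }x\in B_j.$$
Let $N'<\infty$ be the norm of $\Lambda_{il}$ on $\prod_jL^2(B_j)$, and take unit vectors $u_j\in L^2(B_j)$. Replace the $u_j$ by $u_j\mathbf 1_{C_j-t}$, one at a time. The final value of the form is zero, so
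$$|\Lambda_{il}(u)|\le N'\sum_{j=1}^n\E\big\|u_j-u_j\mathbf 1_{C_j-t}\big\|_2\le N'/2.$$
Hence $N'=0$. This holds for all $(i,l)$, so $\nabla F=0$ on $B_1\times\cdots\times B_n$. That contradicts the choice of $a$ and proves the claim.

Choose $(\xi_1,\ldots,\xi_n)\ne0$ orthogonal to $W$. Let $V\in L$ and $R\in SO(d)$. By Proposition \ref{pull}, the field $x\mapsto R^{-1}V(t+Rx)$ lies in $L$. For a.e.\ $t$ it is approximately continuous at each $a_j$, and (\ref{rel}) follows.\hfill$\blacksquare$

\paragraph{End of the proof of Theorem \ref{rigid}.} By Proposition \ref{relation} and Lemma \ref{poly}, the fields of $L$ agree a.e.\ with polynomials of bounded degree. Thus, up to null sets, $L$ is a finite-dimensional Lie algebra of polynomial fields that contains $\mathfrak s$.

Let $T\in\Gamma$. Applying Proposition \ref{pull} to the constant fields, we find that $(DT)^{-1}$ agrees a.e.\ with a polynomial matrix $P$, and $\det P\not\equiv0$. Apply it next to the fields $x\mapsto\Omega_{lm}x$, where $\Omega_{lm}=e_le_m^\top-e_me_l^\top$ and $(e_l)$ is the standard basis. We find that $P\,\Omega_{lm}T$ is a.e.\ a polynomial, so that $\Omega_{lm}T$ is a.e.\ rational. Since
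$$\sum_{l<m}\Omega_{lm}^2=-(d-1)I,$$
the map $T$ itself agrees a.e.\ with a rational map. Two $C^1$ maps have the same derivative a.e.\ on the set where they agree, so $DT$ is a.e.\ the derivative of this rational map. The inclusion $T^*L\subset L$ therefore holds in the ordinary sense. By Lemma \ref{lie}, $\Gamma$ is contained in one of the groups $\cA$, $\cP$, $\cM$, which is determined by $L$ alone.

Suppose finally that $\Gamma\subset G$, with $G=\cP$ or $\cM$, and that $\Gamma\not\subset\cA$. The set $\Gamma$ is a subgroup of $G$. It is closed, because $F(gx_1,\ldots,gx_n)$ depends continuously on $g$ for local convergence in measure. Its Lie algebra consists of polynomial fields, contains $\mathfrak s$, and is preserved by $T^*$ for all $T\in\Gamma$. By Lemma \ref{lie} again, it is the whole Lie algebra of $G$. Hence $\Gamma\supset G^\circ$.\hfill$\blacksquare$

\paragraph{Proof of Theorem \ref{cons}.} Apply $T\in G$ to $x$ and to the regressors. Each $H_j$ becomes $TH_jT^{-1}$. So $j_n$ is unchanged, and so is the condition under which we set $r_n(x)=0$. For $a=(X_1,\ldots,X_{j_n})$ we have $g_{Ta}Ta=g_aa$, whence $g_{Ta}T=g_ah$ for some $h\in H_{s_n}$. The $\rho_n$-distances between points fixed by $H_{s_n}$ are thus unchanged. This proves (\ref{inv}).

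The matrices that map each of the lines $X_1,\ldots,X_j\in M$ into itself form a linear space, which decreases with $j$ and determines $H_j$. So there is a least finite $\tau$ such that $H_j=H_\tau$ for all $j\ge\tau$. As soon as $s_n\ge\tau$, we have $j_n=\tau$, the element $g_n$ no longer depends on $n$, and $H_{s_n}$ fixes all the $X_i$. By exchangeability,
$$\mathbb P\{H_{s_n}\mbox{ does not fix }X\}=\mathbb P\{H_{s_n+1}\ne H_{s_n}\}\le\mathbb P\{\tau>s_n\}.$$
Therefore the event $\mathcal E_n$ that $H_{s_n}$ moves one of $X,X_1,\ldots,X_n$ has probability at most $2\mathbb P\{\tau>s_n\}$, which tends to $0$.

For fixed $g\in G$, let $J_n(g)$ be the expected $p$-th power error of the Euclidean $k_n$-NN estimate based on $n-s_n$ copies of $(gX,Y)$. As $g$ is injective, $\E[Y|gX]=r(X)$. We use two results of Stone \cite{Stone}. The first is that $J_n(g)\to0$. The second is that nearest neighbor weights $W_i$, built from independent copies $Z_i$ of a Euclidean random vector $Z$, satisfy $\E\sum_iW_i(Z)f(Z_i)\le C\,\E f(Z)$ for all Borel $f\ge0$, where $C$ depends only on the dimension. With Jensen's inequality, this gives $J_n(g)\le C'\E|Y|^p$ for all $n$ and $g$.

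Since $g_n$ depends only on the first $s_n$ observations,
$$\E|r_n(X)-r(X)|^p\le\E J_n(g_n)+\E\big[|r(X)|^p\mathbf 1_{\mathcal E_n}\big].$$
The sequence $(g_n)$ is eventually constant, so the first term tends to $0$ by dominated convergence. The second tends to $0$ because $|r(X)|^p$ is integrable.\hfill$\blacksquare$

\section{Some technical lemmas}

In the first two lemmas, $F$ is bounded and satisfies the hypotheses of Theorem \ref{rigid}. The first says that invariance under $\cS$ yields one derivative after integration. Its proof uses averaging of a Fourier transform over rotations, a device familiar from the study of distance sets (Mattila \cite{Mattila}).

\begin{lem}\label{smooth}
For every open ball $B$ there is a constant $C_B$ with the following property. If $u_1,\ldots,u_n\in L^2$ vanish outside $B$, then $\varphi_i^u\in W^{1,2}(B)$ and
$$\|\nabla\varphi_i^u\|_{L^2(B)}\le C_B\prod_{j\ne i}\|u_j\|_2 .$$
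If the $u_j$ are test functions, then $\varphi_i^u$ agrees a.e.\ with a smooth function.
\end{lem}
{\bf Proof of Lemma \ref{smooth}}\quad Take $i=1$. By translation invariance, there is a bounded function $K$ such that, a.e.,
$$F(x_1,\ldots,x_n)=K(x_1-x_2,w),\qquad w=(w_j)_{j\ge3}=(x_j-x_2)_{j\ge3}.$$
(For $n=2$, the variable $w$ is absent.) For each linear map $A\in\cS$, we have $K(Az,Aw)=K(z,w)$ a.e. Put $U(y,w)=u_2(y)\prod_{j\ge3}u_j(y+w_j)$. Then $\|U\|_2=\prod_{j\ge2}\|u_j\|_2$, and
\begin{equation}\label{conv}
\varphi_1^u(x)=\iint K(z,w)\,U(x-z,w)\,\mathrm dz\,\mathrm dw\quad\mbox{a.e.}
\end{equation}
This proves the last assertion.

Let $b$ be the diameter of $B$. Choose a test function $\chi$ that equals $1$ for $|z|\le b$ and $0$ for $|z|\ge2b$, and set
$$K_0=\chi(z)\,\mathbf 1_{\{\max|w_j|\le b\}}K,\qquad K_1=\mathbf 1_{\{|z|\le4b,\ \max|w_j|\le4b\}}K.$$
Let a hat denote the Fourier transform in the first variable, with kernel $e^{-2\pi\mathrm i\,\omega\cdot z}$, and let $q_m(\omega)=\int|\widehat K_m(\omega,w)|^2\mathrm dw$ for $m=0,1$. Since $K_1\in L^2$, the function $q_1$ is integrable.

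Replacing $K$ by $K_0$ in (\ref{conv}) defines a function $\psi$ that agrees with $\varphi_1^u$ a.e.\ on $B$. By the Cauchy--Schwarz inequality,
$$|\widehat\psi(\omega)|^2\le q_0(\omega)\int|\widehat U(\omega,w)|^2\mathrm dw .$$
The function $q_0$ is bounded. By Plancherel's theorem, it remains to prove that $q_0(\omega)\le C|\omega|^{-2}$ for $|\omega|\ge1$.

Let $R$ be uniform on $SO(d)$. Put $A=R$ if $d\ge3$. If $d=2$, put $A=sR$, with $s$ independent of $R$ and uniform on $[1,2]$. In both cases,
$$K_0(z,w)=\chi(z)\,\mathbf 1_{\{\max|w_j|\le b\}}K_1(Az,Aw)\quad\mbox{a.e.},$$
and hence, for a.e.\ $w$,
$$|\widehat K_0(\omega,w)|\le\int|\widehat\chi(\omega-A^\top\eta)|\,|\widehat K_1(\eta,Aw)|\,\mathrm d\eta .$$
Apply the Cauchy--Schwarz inequality, integrate in $w$ using $\det A\ge1$, and average over $A$. This gives
$$q_0(\omega)\le\|\widehat\chi\|_1\int\E|\widehat\chi(\omega-A^\top\eta)|\,q_1(\eta)\,\mathrm d\eta .$$

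We claim that the expectation is $O(|\omega|^{-2})$, uniformly in $\eta$. If $|\eta|\le|\omega|/4$, then $|\omega-A^\top\eta|\ge|\omega|/2$, and the claim follows from the rapid decay of $\widehat\chi$. Suppose that $|\eta|>|\omega|/4\ge1/4$. For $d\ge3$, the point $A^\top\eta$ is uniform on a sphere of radius $|\eta|$ and of dimension at least $2$. For $d=2$, it has a density bounded by $|\eta|^{-2}$. In both cases it falls in any given unit cube with probability $O(|\eta|^{-2})$. The suprema of $|\widehat\chi|$ over the cubes of the unit grid are summable, and the claim follows.\hfill$\blacksquare$

\begin{lem}\label{diff}
Let $T$ be a symmetry of $F$. Up to a null set, $\R^d$ is a countable disjoint union of Borel sets $C$ with the following property: $T$ agrees on $C$ with a $C^1$ diffeomorphism between open subsets of $\R^d$, in whose domain $C$ is relatively compact.
\end{lem}
{\bf Proof of Lemma \ref{diff}}\quad Since $\nabla F\ne0$, there are an index $i$ and test functions $u_j$ for which the smooth function $\varphi_i^u$ is not constant. For a rigid motion $h$, we have $\varphi_i^u\circ h=\varphi_i^{u\circ h}$. A nonzero gradient can thus be moved to any point and turned in any direction. So every point lies in an open ball on which $d$ functions of the form $\varphi_i^u$, with test functions $u_j$, have linearly independent gradients.

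To use (\ref{transfer}), we need $T_*u_j$ to be square integrable with bounded support. Let $B$ be a ball containing the supports of the $u_j$, and set
$$B_m=\big\{x\in B:|Tx|\le m,\ (T_*\mathbf 1_B)(Tx)\le m\big\}.$$
As $T$ is admissible, these sets increase to almost all of $B$. The function $T_*(u_j\mathbf 1_{B_m})$ is bounded by $m\|u_j\|_\infty$ and has bounded support, while $u_j\mathbf 1_{B_m}\to u_j$ in $L^2$. By Lemma \ref{smooth}, the gradients of the corresponding functions $\varphi_i$ converge in $L^2_{\rm loc}$, hence a.e.\ along a subsequence.

Covering $\R^d$ by countably many of the balls found above and using (\ref{transfer}), we obtain countably many pairs of maps $\Phi,\Psi\in W^{1,2}_{\rm loc}(\R^d;\R^d)$ such that
$$\Phi=\Psi\circ T\quad\mbox{a.e.},$$
and such that the sets $\{\det D\Phi\ne0\}$ cover almost all of $\R^d$.

On any ball, a Sobolev map and its derivative agree with a $C^1$ map and its derivative outside a set of arbitrarily small measure \cite[Section 6.6]{EG}. We apply this to each $\Phi$ and $\Psi$, and we apply Lusin's theorem to $T$. Because $T$ is admissible, almost all of $\R^d$ is then covered by countably many compact sets $C'$ on which $T$ is continuous and
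$$\Phi_1=\Psi_1\circ T,\qquad\det D\Phi_1\ne0,$$
for some $C^1$ maps $\Phi_1,\Psi_1$ depending on $C'$.

The map $\Phi_1$ sends $\{x\in C':\det D\Psi_1(Tx)=0\}$ into the set of critical values of $\Psi_1$, which is null by Sard's theorem. Since $\Phi_1$ is a local diffeomorphism near $C'$, this subset of $C'$ is null. At any other $x\in C'$, the map $\Psi_1$ is invertible near $Tx$. By continuity of $T$ on $C'$, we get $T=\Psi_1^{-1}\circ\Phi_1$ on a neighborhood of $x$ in $C'$. Shrink these neighborhoods, extract a countable subcover, and make its members disjoint.\hfill$\blacksquare$

Equation (\ref{rel}) is a vector form of the discrete Pompeiu equation (see Kiss, Laczkovich, and Vincze \cite{KLV}). We have to solve it without any integrability assumption. The use of the Nullstellensatz below is standard for overdetermined systems with constant coefficients.

\begin{lem}\label{poly}
Let $a_1,\ldots,a_n$ be distinct and let $\xi_1,\ldots,\xi_n$ be not all zero. There is an integer $N$ such that every Borel field $V$ that satisfies (\ref{rel}) for all $R\in SO(d)$ agrees a.e.\ with a polynomial of degree less than $N$.
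\end{lem}
{\bf Proof of Lemma \ref{poly}}\quad We may discard the indices with $\xi_i=0$, and assume that $a_1=0$.

We first show that $V$ is locally essentially bounded. Let $R$ be uniform on $SO(d)$. There is $c>0$ such that $\mathbb P\{|R\xi_1\cdot v|\ge c|v|\}\ge1/2$ for all $v\in\R^d$. Put $C=1+\sum_{i\ge2}|\xi_i|/c$ and $h_s=\mathbf 1_{\{|V|>s\}}$. By Fubini's theorem, for a.e.\ $t$ the relation (\ref{rel}) holds almost surely in $R$. If moreover $|V(t)|>Cs$, then with probability at least $1/2$ we have $|V(t+Ra_i)|>s$ for some $i\ge2$. Writing $\sigma$ for the sum of the distributions of the points $Ra_i$, $i\ge2$, we get $h_{Cs}\le2\,\sigma*h_s$ a.e. Using this twice,
$$h_{C^2s}\le4\,\sigma*\sigma*h_s\quad\mbox{a.e.}$$
In dimension $d\ge2$, the sum of two independent points, uniform on spheres of positive radii, has a density. So $\sigma*\sigma$ has an integrable density with compact support. As $s\to\infty$, the measure of $\{|V|>s\}$ within any ball tends to $0$. The right-hand side thus tends to $0$ uniformly on compact sets, and the indicator $h_{C^2s}$ eventually vanishes a.e.\ on each of them.

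We can now mollify $V$, which preserves (\ref{rel}). It is therefore enough to treat smooth fields, for which (\ref{rel}) holds at every $t$.

Fix $\zeta\in\mathbb C^d\setminus\{0\}$, and extend the scalar product bilinearly. We claim that the $nd$ functions
\begin{equation}\label{indep}
R\mapsto(R\xi_i)_l\,e^{\zeta\cdot(Ra_i-a_i)}
\end{equation}
are linearly independent on $SO(d)$. If not, then $\sum_i(c_i\cdot R\xi_i)e^{\zeta\cdot Ra_i}\equiv0$ for some $c_i\in\mathbb C^d$, with $c_j\ne0$ for some $j$. Choose a coordinate plane on which $\zeta$ has a nonzero projection. For generic $R_0\in SO(d)$, we have $c_j\cdot R_0\xi_j\ne0$, and the points $R_0a_i$ have distinct projections on that plane. Let $R$ be $R_0$ followed by the rotation of angle $\theta$ in that plane, and put $z=e^{\mathrm i\theta}$. By analytic continuation, we obtain an identity
$$\sum_ip_i(z)e^{q_i(z)}=0,\qquad z\in\mathbb C\setminus\{0\}.$$
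Here the $p_i$ and $q_i$ are Laurent polynomials, $p_j\ne0$, and $q_i-q_{i'}$ is not constant for $i\ne i'$.

No such identity exists, even with rational coefficients $p_i$. Indeed, take one with the fewest nonzero terms; it has at least two. Divide it by one of its terms and differentiate. That term disappears. Each of the others has the form $pe^q$, with $p\ne0$ rational and $q$ a nonconstant Laurent polynomial. It has an essential singularity at $0$ or $\infty$, so its derivative $(p'+pq')e^q$ is not zero. This gives a shorter identity, and the claim is proved.

Now let $P$ be a partial derivative of any order, in analytic local coordinates on $SO(d)$, evaluated at $R=I$. Applying $P$ to (\ref{rel}) gives
$$\sum_{i,l}\big(p^P_{il}(\partial)V_l\big)(t+a_i)=0,$$
where the polynomial $p^P_{il}(\zeta)$ is the result of applying $P$ to (\ref{indep}). The functions (\ref{indep}) are analytic and $SO(d)$ is connected. By the claim, the rows $(p^P_{il}(\zeta))_{i,l}$ therefore span $\mathbb C^{nd}$ as $P$ varies, for every $\zeta\ne0$. So the determinants $\Delta(\zeta)$ formed from $nd$ of these rows have no common zero outside the origin. By the Nullstellensatz, the ideal that they generate contains all monomials of some degree $N$, which does not depend on $V$. By Cramer's rule, each $\Delta(\partial)$ annihilates each $V_l$. Hence all derivatives of $V$ of order $N$ vanish.\hfill$\blacksquare$

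The last lemma belongs to classical Lie theory (compare \cite{KN}); we include a proof of the exact form that we need. The bracket of two fields is $[V,W]=(DW)V-(DV)W$. Let $Z(x)=x$ be the Euler field and $\mathfrak a$ the algebra of affine fields. The Lie algebra $\mathfrak p$ of $\cP$ is spanned by $\mathfrak a$ and the fields $(a\cdot x)x$. The Lie algebra $\mathfrak m$ of $\cM$ is spanned by the constant fields, the skew-symmetric linear fields, $Z$, and the fields $2(a\cdot x)x-|x|^2a$.

\begin{lem}\label{lie}
Let $L$ be a finite-dimensional Lie algebra of polynomial fields that contains $\mathfrak s$. Then $L\subset\mathfrak a$, $L=\mathfrak p$, or $L=\mathfrak m$. If $T$ is a rational map with $\det DT\not\equiv0$ and $T^*L\subset L$, then $T$ belongs to $\cA$, $\cP$ or $\cM$, respectively.
\end{lem}
{\bf Proof of Lemma \ref{lie}}\quad Let $\mathfrak t$ be the space of constant fields. Bracketing with $\mathfrak t$ is differentiation, so a nonzero ideal of $L$ contains a nonzero constant field. Bracketing with the skew-symmetric fields then shows that it contains $\mathfrak t$. The map $T^*$ is injective and preserves brackets, so it is an automorphism of $L$.

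If $L\subset\mathfrak a$, then $\mathfrak t$ is the smallest nonzero ideal. Hence $T^*\mathfrak t=\mathfrak t$, the matrix $DT$ is constant, and $T\in\cA$.

Suppose that $L\not\subset\mathfrak a$. Let $L_j$ be the space of homogeneous parts of degree $j$ of the fields of $L$ of degree at most $j$. Then $[L_j,L_m]\subset L_{j+m-1}$, and $L'=\bigoplus_jL_j$ is again a finite-dimensional Lie algebra that contains $\mathfrak s$ and is not contained in $\mathfrak a$. A nonzero abelian ideal of $L'$ would contain $\mathfrak t$ and commute with $\mathfrak t$. It would thus equal $\mathfrak t$, which forces $L'\subset\mathfrak a$. So $L'$ is semisimple. It is simple, because all its nonzero ideals contain $\mathfrak t$.

The Killing form of $L'$ is nondegenerate and pairs $L_j$ only with $L_{2-j}$. Therefore $L_j=0$ for $j\ge3$, and $L_2$ is dual to $L_0=\R^d$ as a representation of $SO(d)$. We may write $L_2=\{Q_a:a\in\R^d\}$, where $a\mapsto Q_a$ is linear and injective, $Q_{Ra}(Rx)=RQ_a(x)$, and $[Q_a,Q_b]=0$.

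Let $d\ge3$. The polynomial invariants of $SO(d)$ are generated by scalar products and determinants \cite{Weyl}. No determinant can occur in $b\cdot Q_a(x)$, which has degree four and involves three vectors. Hence $Q_a(x)=\alpha(a\cdot x)x+\beta|x|^2a$, and
$$[Q_a,Q_b]=\beta(\alpha+2\beta)\,|x|^2\big((a\cdot x)b-(b\cdot x)a\big).$$
So $\beta=0$ or $\alpha=-2\beta$. For $d=2$, identify $\R^2$ with $\mathbb C$. Equivariance gives $Q_a(z)=\alpha\bar az^2+\beta az\bar z$ with $\alpha,\beta\in\mathbb C$, and
$$[Q_a,Q_b]=\beta(\alpha-\bar\beta)(a\bar b-\bar ab)\,z^2\bar z.$$
So $\alpha=\bar\beta$ or $\beta=0$. In every dimension, the first alternative makes $L_2$ the quadratic part of $\mathfrak p$, and the second makes it the quadratic part of $\mathfrak m$.

The subspace $L_0+[L_0,L_2]+L_2$ is an ideal of $L'$, hence all of $L'$. Computing $[L_0,L_2]$ gives $L'=\mathfrak p$ or $L'=\mathfrak m$. In particular $Z\in L_1$, and so $Z\in L$ because $L\supset\mathfrak t$. Bracketing with $Z$ multiplies a homogeneous field of degree $j$ by $j-1$. Thus $L$ contains the homogeneous parts of its elements, and $L=L'$.

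It remains to identify $T$. Let $G$ be $\cP$ or $\cM$, according as $L$ is $\mathfrak p$ or $\mathfrak m$. After composing $T$ with translations, we may assume that it is a local diffeomorphism at $0$ with $T(0)=0$. The field $T^*Z\in L$ vanishes at $0$ and has linear part $Z$, so $T^*Z=Z+Q$ with $Q\in L_2$. Let $S\in G$ be the time-one flow of $Q$. It fixes $0$, and $[Q,Z]=-Q$ gives $S^*(Z+Q)=Z$. The map $A=T\circ S$ therefore satisfies $DA(x)x=A(x)$ near $0$, and its Taylor series shows that it is linear.

If $G=\cP$, this proves that $T\in\cP$. If $G=\cM$, then $A$ normalizes the trace-free linear fields of $\mathfrak m$, which are the skew-symmetric ones. The symmetric matrix $AA^\top$ then commutes with all skew-symmetric matrices, so it is scalar. Hence $A\in\cM$ and $T\in\cM$.\hfill$\blacksquare$

\end{document}
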